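# A Short Proof of Hardness for Shortest Paths on Independent Set Polytopes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cardinal, Mann, Suzuki, Suzuki, Tamura and Zhou proved that it is NP-complete to decide whether two vertices of an independent set polytope are at distance at most two, even for planar graphs of maximum degree at most 6 and degeneracy 2. We give a short proof that needs no variable or clause gadgets and lowers the degree bound to 4. From a digraph we obtain two independent sets whose common neighbors are exactly the arc sets of its Hamiltonian cycles. A separate elementary argument recovers their logarithmic inapproximability bounds for 0/1 polytopes in $\mathbb R^n$ given by $O(n)$ inequalities, with the larger factor $n^{1-\varepsilon}$.

**Keywords:** combinatorial reconfiguration, independent set polytope, Hamiltonian cycle, NP-completeness

## 1 Introduction

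A shortest reconfiguration problem asks how many elementary steps separate two feasible solutions of a combinatorial problem. When the solutions are the vertices of a polytope, the edges of the polytope provide a natural notion of step. We consider the *independent set polytope* of a graph, whose vertices are the characteristic vectors of the independent sets. Its edges have a simple description.

**Theorem 1 (Chvátal [5]).** *Distinct independent sets $I$ and $J$ of a graph $G$ span an edge of the independent set polytope exactly when $G[I\triangle J]$ is connected.*

Cardinal et al. [3] introduced the corresponding distance problem under the name SymISR. By Theorem 1, recognizing distance one is a connectivity test. Their main hardness theorem says that recognizing distance at most two is already NP-complete, on a very restricted class of planar graphs. The purpose of this note is to give a simpler proof of that theorem.

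### 1.1 Related Work

**The Earlier Proof.** The only earlier proof that we know is the one in [3, Section 3]. It starts from Pilz's Linked Planar SAT [8], with bounds on clause sizes and occurrences, and with an embedding that separates positive from negative occurrences. It builds a chain of variable gadgets, a gadget for each clause, and a path for each occurrence. A case analysis fixes the intermediate independent set on the clause gadgets, and this information is then propagated along the paths to the variables.

**Perfect Matching Polytopes.** Aichholzer et al. [1] and Ito et al. [7] proved that distance two is NP-hard to recognize on perfect matching polytopes. The idea of encoding a Hamiltonian cycle by a path of length two comes from their work. Cardinal and Steiner [4] excluded constant-factor approximation on these polytopes unless $\mathsf P=\mathsf{NP}$, and a factor of order $\log n/\log\log n$ under the exponential time hypothesis.

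### 1.2 Our Contribution

Section 3 proves the theorem of [3], with maximum degree 4 in place of 6. The only external ingredient is the classical NP-completeness of Hamiltonicity in planar digraphs of degree at most three [9].

We use the standard description of a directed Hamiltonian cycle by three conditions. Each of them matches one requirement on the middle set of a sequence $\langle I_s,I,I_t\rangle$.

| Requirement on $I$ | Condition on the chosen arcs |
|---|---|
| $I$ is independent | at most one arc enters each vertex |
| $I$ is adjacent to $I_t$ | at least one arc leaves each vertex |
| $I$ is adjacent to $I_s$ | the arcs form a connected digraph |

The middle set is therefore the Hamiltonian cycle itself, and nothing has to be propagated or decoded. We keep one observation from [3]: if $G[I\triangle I_s]$ has a small component, then $I$ is too close to $I_s$ to be adjacent to $I_t$.

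**Shortest Paths on Explicit Polytopes.** Cardinal et al. also rule out $(1-\varepsilon)\ln n$-approximations for shortest paths and shortest monotone paths on 0/1 polytopes given by $O(n)$ inequalities. Their argument passes through split graphs and the PCP-based inapproximability of Set Cover. Section 4, which is independent of Section 3, obtains the factor $n^{1-\varepsilon}$ without PCPs. We do not reprove their results on split graphs or their algorithms.

## 2 Preliminaries

We write $G[X]$ for the subgraph of $G$ induced by $X$, and $\triangle$ for symmetric difference. The *degeneracy* of $G$ is the largest minimum degree of a subgraph of $G$. Digraphs have no loops. An arc $(u,v)$ *leaves* its *tail* $u$ and *enters* its *head* $v$. Hamiltonian cycles of digraphs are directed.

**Problem.** Call distinct independent sets $I,J$ *adjacent* if $G[I\triangle J]$ is connected. A *reconfiguration sequence* of length $\ell$ is a sequence $\langle I_0,\dots,I_\ell\rangle$ of independent sets in which consecutive sets are adjacent. An instance $(G,I_s,I_t,k)$ of SymISR is positive if such a sequence of length at most $k$ leads from $I_s$ to $I_t$.

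**Observation 2.** *SymISR belongs to NP.*

*Proof.* Remove the vertices of $I_s\setminus I_t$ one at a time, and then add those of $I_t\setminus I_s$ one at a time. This shows that a shortest sequence has length at most $|V(G)|$, so it serves as a certificate. ∎

## 3 Hardness for Planar Graphs

**Theorem 3.** *SymISR with $k=2$ is NP-complete on planar graphs of maximum degree at most 4 and degeneracy 2.*

Plesník [9] proved that it is NP-complete to decide whether a planar digraph $D=(V,A)$ has a Hamiltonian cycle, even if every vertex is incident with at most three arcs. We reduce from this problem. We may assume that $|V|\ge 3$ and that $D$ is strongly connected, since the other instances are trivial. In particular, every indegree and every outdegree is 1 or 2.

### 3.1 Construction

Let $V'=\{v'\mid v\in V\}$ be a copy of $V$. The graph $G$ has vertex set $V\cup V'\cup A$ and the following edges:

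- each arc $(u,v)\in A$ is joined to $u$, $v$ and $u'$;
- two arcs with the same head are joined to each other.

Set $I_s=V$, $I_t=V\cup V'$ and $k=2$. Both sets are independent, and the construction takes polynomial time.

**Claim 4.** *The graph $G$ is planar, has maximum degree at most 4, and has degeneracy 2.*

*Proof.* In a plane drawing of $D$, place each vertex $a\in A$ in the middle of the arc $a$. This draws the edges between $A$ and $V$. At most three of them meet at $v\in V$, so any two, $va$ and $vb$, are consecutive around $v$. If two arcs $a,b$ enter $v$, draw the edge $ab$ alongside the path $avb$. If two arcs $a,b$ leave $v$, draw the path $av'b$ alongside $avb$. At most one of these cases occurs at each $v$, and the paths followed for different vertices meet only at their ends, so no crossings arise. The remaining vertices of $V'$ are leaves. Hence $G$ is planar.

The graph $G-V'$ is connected and has maximum degree at most 3, since in it an arc is joined only to its two ends and at most one other arc. Each arc has one neighbor in $V'$, and each vertex of $V'$ has degree at most 2. Thus $G$ has maximum degree at most 4.

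A subgraph of minimum degree at least 3 would avoid $V'$, and would therefore be all of $G-V'$. Every arc would then share its head with another arc, so every vertex of $D$ would have indegree 2 and outdegree 1. This is impossible, as indegrees and outdegrees have the same sum. The degeneracy is thus at most 2, and it equals 2 because a cycle of $D$ gives a cycle of $G$. ∎

### 3.2 Correctness

The set $I_s\triangle I_t=V'$ is independent and has at least three vertices, so $I_s$ and $I_t$ are neither equal nor adjacent. The instance is therefore positive exactly when they have a common neighbor.

**Lemma 5.** *A set $I$ is an independent set of $G$ adjacent to both $I_s$ and $I_t$ if and only if it is the arc set of a Hamiltonian cycle of $D$.*

*Proof.* ($\Leftarrow$) The arcs of a Hamiltonian cycle have distinct heads, so $I$ is independent. The set $I\triangle I_s=I\cup V$ induces a cycle. The set $I\triangle I_t=I\cup V\cup V'$ induces the same cycle with pendant vertices attached.

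($\Rightarrow$) Suppose that $I$ contains some $v'\in V'$. The neighbors of $v'$ then lie in neither $I$ nor $I_s$, so $v'$ is isolated in the connected graph $G[I\triangle I_s]$. Hence $I=I_s\cup\{v'\}$. But then $I\triangle I_t=V'\setminus\{v'\}$ induces a disconnected graph, a contradiction.

Consequently $V'\subseteq I\triangle I_t$. By connectivity, each $v'$ has a neighbor in $I\triangle I_t$, and this neighbor is an arc of $I$ leaving $v$. By independence, at most one arc of $I$ enters each vertex. Counting the arcs of $I$ by tails and by heads shows that exactly one leaves and exactly one enters each vertex. So these arcs form disjoint directed cycles covering $V$.

Every vertex of $V$ now has a neighbor in $I$, and hence $I\subseteq A$. Thus $G[I\triangle I_s]=G[I\cup V]$ consists of these cycles, with each arc subdivided once. This graph is connected, so there is only one cycle. ∎

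Observation 2, Claim 4 and Lemma 5 prove Theorem 3. The distance is 2 in positive instances and at least 3 in negative ones, so the two consequences drawn in [3] also hold with the smaller degree bound.

**Corollary 6.** *Unless $\mathsf P=\mathsf{NP}$, SymISR on the graphs of Theorem 3 has neither a polynomial-time approximation with a constant ratio below $3/2$ nor an XP algorithm for the parameter $k$.*

## 4 Inapproximability for Explicit Polytopes

A path on a polytope is *monotone* for a linear objective if the objective strictly increases at each step.

**Theorem 7.** *Fix $0<\varepsilon<1$, and consider 0/1 polytopes in $\mathbb R^n$ given by $O(n)$ inequalities with 0/1 coefficients. Unless $\mathsf P=\mathsf{NP}$, the distance between two given vertices cannot be approximated within a factor of $n^{1-\varepsilon}$ in polynomial time. The same holds for the length of a shortest monotone path from a given vertex to an optimum of a given linear objective.*

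We use two classical results.

1. For a bipartite graph $B$, the vertices of the polytope
$$P(B)=\Big\{x\in\mathbb R^{E(B)} \;\Big|\; x\ge 0,\ \textstyle\sum_{e\ni v}x_e=1\text{ for all }v\in V(B)\Big\}$$
are the characteristic vectors of the perfect matchings. Two of them are adjacent exactly when the symmetric difference of the matchings is a single cycle [10, Chapter 18].
2. Given a digraph $D$ and distinct vertices $a,b,c,d$, it is NP-complete to decide whether there are vertex-disjoint directed paths from $a$ to $b$ and from $c$ to $d$ [6].

Many copies of the second problem were used to create a gap for longest directed paths by Björklund, Husfeldt and Khanna [2]. The alternating 4-cycles and the choice of objective below are adapted from [4].

*Proof of Theorem 7.* Given $(D,a,b,c,d)$, add a new vertex $r$ and the arcs $(r,a)$ and $(a,r)$. Take $N$ copies of the result, indexed by $1,\dots,N$. Add the arcs $(b_i,r_{i+1})$ and $(d_{i+1},c_i)$ for $i<N$, as well as $(b_N,c_N)$ and $(d_1,r_1)$.

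The bipartite graph $B$ has two vertices $v^-,v^+$ and an edge $v^-v^+$ for each vertex $v$ of this digraph, and an edge $u^+v^-$ for each arc $(u,v)$. Let the *block* $B_i$ be the part coming from copy $i$. Let $M_s$ be the perfect matching formed by the edges $v^-v^+$. Let $M_t$ be the symmetric difference of $M_s$ with the $N$ alternating 4-cycles $r_i^-r_i^+a_i^-a_i^+$. It is the unique maximizer on $P(B)$ of
$$w(x)=\sum_{e\in M_t}x_e-n\,x_{r_1^-r_1^+},\qquad\text{where } n=|E(B)|.$$

Suppose that the two disjoint paths exist. Their copies join into one directed cycle through all arcs $(r_i,a_i)$. This gives an $M_s$-alternating cycle $C$ of $B$; put $M=M_s\triangle C$. Then $M\triangle M_t$ is the single cycle obtained from $C$ by replacing each path $r_i^-r_i^+a_i^-a_i^+$ with the edge $r_i^-a_i^+$. Moreover, $w(M_s)<0\le w(M)<w(M_t)$. So $\langle M_s,M,M_t\rangle$ is a monotone path of length 2.

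Suppose instead that the disjoint paths do not exist, and consider any path from $M_s$ to $M_t$ on $P(B)$. Each step switches an alternating cycle, and the blocks met by this cycle form an interval. Call a block *fresh* if no earlier cycle has met it. We claim that only the two end blocks of the interval can be fresh.

Indeed, if an interior block $B_i$ were fresh, the cycle would use all four edges leaving $B_i$. It would cross $B_i$ along two disjoint $M_s$-alternating paths from $\{r_i^-,d_i^+\}$ to $\{b_i^+,c_i^-\}$. These paths begin and end with edges of $M_s$, so they have odd length. They therefore join $r_i^-$ to $b_i^+$ and $c_i^-$ to $d_i^+$. Contracting their edges in $M_s$ and discarding $r$ gives disjoint directed paths from $a$ to $b$ and from $c$ to $d$, a contradiction.

Since $M_s$ and $M_t$ differ in every block, at least $N/2$ steps are needed. Finally, $n\le KN$ for $K=|V(D)|+|A(D)|+5$. Choose $N=(5K)^{\lceil 1/\varepsilon\rceil}$, which is polynomial in the input size. Then $n^{1-\varepsilon}\le KN^{1-\varepsilon}\le N/5$. An $n^{1-\varepsilon}$-approximation for either problem would thus distinguish length at most 2 from length at least $N/2$. ∎

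## 5 Conclusion and Future Work

The planar hardness of SymISR has a direct explanation: independence and the two adjacency requirements express the three conditions that define a directed Hamiltonian cycle. The graph of Section 3 becomes bipartite after deleting a matching, namely the edges between arcs with a common head. These edges enforce the indegree condition, so the reduction does not settle the bipartite case raised in [3].

## References

[1] O. Aichholzer, J. Cardinal, T. Huynh, K. Knauer, T. Mütze, R. Steiner, and B. Vogtenhuber. Flip distances between graph orientations. *Algorithmica*, 83:116–143, 2021.

[2] A. Björklund, T. Husfeldt, and S. Khanna. Approximating longest directed paths and cycles. In *ICALP 2004*, LNCS 3142, pages 222–233. Springer, 2004.

[3] J. Cardinal, K. Mann, A. Suzuki, T. Suzuki, Y. Tamura, and X. Zhou. Finding shortest reconfiguration sequences on independent set polytopes. In *MFCS 2026*, LIPIcs 386, article 32, 2026. arXiv:2604.24132.

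[4] J. Cardinal and R. Steiner. Inapproximability of shortest paths on perfect matching polytopes. *Math. Program.*, 210(1):147–163, 2025.

[5] V. Chvátal. On certain polytopes associated with graphs. *J. Combin. Theory Ser. B*, 18(2):138–154, 1975.

[6] S. Fortune, J. Hopcroft, and J. Wyllie. The directed subgraph homeomorphism problem. *Theor. Comput. Sci.*, 10(2):111–121, 1980.

[7] T. Ito, N. Kakimura, N. Kamiyama, Y. Kobayashi, and Y. Okamoto. Shortest reconfiguration of perfect matchings via alternating cycles. *SIAM J. Discrete Math.*, 36(2):1102–1123, 2022.

[8] A. Pilz. Planar 3-SAT with a clause/variable cycle. *Discrete Math. Theor. Comput. Sci.*, 21(3), 2019.

[9] J. Plesník. The NP-completeness of the Hamiltonian cycle problem in planar digraphs with degree bound two. *Inf. Process. Lett.*, 8(4):199–201, 1979.

[10] A. Schrijver. *Combinatorial Optimization: Polyhedra and Efficiency*. Springer, 2003.
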